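# A Raman noise cancelling scheme for 1.5 μm polarization entangled photon pair generation in optical fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, a polarization maintaining all-fiber scheme is proposed which removes the Raman limit on the raw fidelity of entangled photon pairs, without cooling the fiber or moving the photons away from the pump. A weak tap is placed between two strongly pumped fibers, and the attenuated output of the second fiber cancels the noise of the tapped light. The scheme is solved exactly in the standard linearized quantum model, with thermal phonons in both fibers. A conventional source has a ratio of true to accidental coincidences of at most $1+1/\sigma^2$, where $\sigma$ is fixed by the glass, the detuning and the temperature. The proposed scheme approaches $\Phi^2/4\sigma^2$, where $\Phi$ is its nonlinear phase, so its Raman-induced Bell state infidelity falls as $6\sigma^2/\Phi^2$. It is also proved that no network of such fibers and passive components has a larger leading term for this ratio. For typical silica parameters at 300 K, with 0.2 dB of loss between the fibers, the calculated raw fidelity exceeds 0.998, above the conventional limit at 77 K. The work is theoretical.

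## 1. Introduction

Spontaneous four wave mixing (SFWM) in optical fibers produces entangled photons directly in the mode and wavelength band of fiber networks [1,2]. Zhou et al. [3] built such a source as a polarization maintaining all-fiber loop, with signal and idler channels 400 GHz from the pump. They obtained a Bell state fidelity of 0.97 after subtracting accidental coincidences. The raw fidelity was 0.88, although the fiber was held at 77 K to reduce spontaneous Raman scattering.

Accidental coincidences from multiple pairs can be removed by lowering the pump power, but those from Raman scattering cannot. Lin, Yaman and Agrawal [4] showed that the pair correlation saturates at low power, at a value set by the Raman response and the temperature. Cooling raises this limit. It has given a visibility above 98% at 77 K without subtraction of the Raman background [5], and a coincidence to accidental ratio of about 1300 at 4 K [6]. Other remedies change the pump configuration [4], use widely separated wavelengths [7,8], or replace the glass by a gas [9]. Mode-matched filtering rejects the noise in unwanted temporal modes [10]. A review is given in [11]. These methods do not remove Raman photons once they occupy the same mode as the pairs.

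Two ideas from squeezed light research suggest that this is possible. First, Raman noise does not make squeezing saturate with length in a lossless, dispersionless fiber [12]. Second, feedforward can remove unpaired photons from a squeezed beam, as Glöckl et al. showed with homodyne detection [13]; see also [14]. Following Ralph [15], Yamashima et al. [16] replaced the detector by a lithium niobate parametric amplifier. The tap, amplify and subtract layout used below comes from these works. In an all-fiber source, however, the amplifier has the same Raman noise that it is meant to remove.

In this paper, it is shown that the cancellation nevertheless works, and that it breaks the limit of [4] by an arbitrarily large factor. The exact cancellation condition and output state are derived. A bound is then proved for arbitrary fiber networks, showing that two fibers are already asymptotically optimal. To my knowledge, neither result has been reported before.

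## 2. The principle of the Raman noise cancellation in the two-stage line

Consider an undepleted, quasi-continuous pump of power $P$ on one axis of a polarization maintaining dispersion shifted fiber (PM-DSF). Let $a$ and $b$ be the co-polarized anti-Stokes (idler) and Stokes (signal) modes at detunings $\pm\Omega$, with phases referred to the local pump. Write the complex nonlinear coefficient as $\gamma_\Omega=|\gamma_\Omega|\chi$, where $|\chi|=1$ and $\varepsilon=\mathrm{Im}\,\chi>0$. Distance is measured by the nonlinear phase $\tau=|\gamma_\Omega|Pz$. Without loss and dispersion, the standard propagation equations [4,12] are

$$\frac{da}{d\tau}=i\chi(a+b^\dagger)+\xi,\qquad \frac{db^\dagger}{d\tau}=-i\chi(a+b^\dagger)-\xi. \tag{1}$$

The phonon noise $\xi$ is Gaussian, has zero mean, and is independent in different fibers. Its nonzero correlations are

$$\langle\xi^\dagger(\tau)\xi(\tau')\rangle=S_a\delta(\tau-\tau'),\qquad \langle\xi(\tau)\xi^\dagger(\tau')\rangle=S_b\delta(\tau-\tau'),$$

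with $S_a=2\varepsilon n$, $S_b=2\varepsilon(n+1)$ and $n=(e^{\hbar\Omega/k_BT}-1)^{-1}$. Define

$$\sigma=\sqrt{S_aS_b},\qquad \bar S=\tfrac12(S_a+S_b),\qquad \zeta=S_b-i\chi^*. \tag{2}$$

Then $\mathrm{Re}\,\zeta=\bar S$ and $|\zeta|^2=1+\sigma^2$.

```
pump -> PM-DSF 1 -> TAP -> PS -> PM-DSF 2 -> F --(weak)--+
                     |                                   K -> c, d
                     +---> F ---> unpumped bypass -------+
```

Figure 1. The two-stage line. TAP, weak coupler; PS, phase shifter; F, pump blocking filter; K, unbalanced combiner. All components are polarization maintaining, and the two paths have equal delay.

Figure 1 shows the scheme. The two fibers have nonlinear phases $r_1$ and $r_2$, and $g_j=i\chi r_j$. The phase shifter multiplies $a$ and $b$ by $i$ relative to the pump. A small part of the output of the first fiber bypasses the second and is recombined with it.

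To see the mechanism, take $r_1=r_2=r$ and $g_1=g_2=g$, and ignore for a moment the vacuum entering through the tap. Equation (1) conserves $X=a+b^\dagger$, so the first fiber gives

$$a_1=a_0+gX+\Xi_1,\qquad b_1^\dagger=b_0^\dagger-gX-\Xi_1,$$

where $\Xi_j$ is the integral of $\xi$ over fiber $j$. The second gives $a_2=ia_1+ig(a_1-b_1^\dagger)+\Xi_2$. Hence

$$a_2-2ig\,a_1=i(a_0+\Xi_1)+\Xi_2. \tag{3}$$

All amplified terms cancel in this combination. If the bypass carries $a_1$ with a small amplitude $k$, then $a_2$ is needed only with amplitude $k/2r$. The output therefore holds $k^2S_a/2r$ Raman photons, a number which decreases as the fibers are pumped harder. The vacuum entering through the tap is not cancelled, and it supplies a pair amplitude of about $k^2/2$. The next section makes this exact.

## 3. Theoretical demonstration of polarization entangled photon pair generation in the two-stage line

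The calculation is set up for a general *network*, meaning a finite sequence of fibers obeying Eq. (1) and passive elements, with vacuum in all signal and idler inputs. A passive element applies one unitary matrix to the anti-Stokes modes and another to the Stokes modes. Loss is represented by additional vacuum modes. Let $\Phi$ be the sum of the nonlinear phases of all the fibers.

For an anti-Stokes output $c$ and a Stokes output $d$, put

$$N_a=\langle c^\dagger c\rangle,\qquad N_b=\langle d^\dagger d\rangle,\qquad M=\langle cd\rangle,\qquad C=\frac{|M|^2}{N_aN_b}.$$

The state is Gaussian and $\langle c^\dagger d\rangle=0$, so $\langle c^\dagger d^\dagger dc\rangle=|M|^2+N_aN_b$. Thus $C$ is the ratio of true to accidental coincidences. As usual, this assumes matched narrow filters, a coincidence window shorter than the coherence time, and linear detectors without dark counts.

Let $s\in[0,\Phi]$ be the nonlinear phase counted backward from the output. In terms of the vectors of modes present at $s$,

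$$c=\mathbf u\cdot\mathbf a+\mathbf v\cdot\mathbf b^\dagger+\int_0^s f\xi,\qquad d^\dagger=\mathbf u'\cdot\mathbf a+\mathbf v'\cdot\mathbf b^\dagger+\int_0^s f'\xi,$$

with $\mathbf v(0)=\mathbf u'(0)=0$. Primes label the coefficients of $d^\dagger$. Passive elements preserve $\|\mathbf v\|$, $\|\mathbf u'\|$ and $\mathbf u\cdot\mathbf u'^*$. In a fiber, only the components $u,v,u',v'$ belonging to that fiber change, and Eq. (1) gives

$$f=u-v,\qquad f'=u'-v',\qquad \frac{du}{ds}=\frac{dv}{ds}=i\chi f,\qquad \frac{du'}{ds}=\frac{dv'}{ds}=i\chi f'. \tag{4}$$

In particular, $f$ and $f'$ are constant within each fiber. Evaluating the moments at the input,

$$N_a=\|\mathbf v(\Phi)\|^2+S_aI,\qquad N_b=\|\mathbf u'(\Phi)\|^2+S_bI', \tag{5}$$

where $I=\int_0^\Phi|f|^2ds$ and $I'=\int_0^\Phi|f'|^2ds$. Likewise, $M=\mathbf u(\Phi)\cdot\mathbf u'^*(\Phi)+S_b\int_0^\Phi ff'^*ds$. The derivative of $\mathbf u\cdot\mathbf u'^*$ is $i\chi fu'^*-i\chi^*uf'^*$. Substituting $u=v+f$ gives

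$$M=\int_0^\Phi\left(i\chi fu'^*-i\chi^*vf'^*+\zeta ff'^*\right)ds. \tag{6}$$

The first two terms are the derivative of $vu'^*$, so

$$M=\sum_{\text{fibers}}\left[(vu'^*)_{\rm in}-(vu'^*)_{\rm out}+\zeta\,r\,ff'^*\right], \tag{7}$$

where $r$ is the nonlinear phase of the fiber concerned.

For a single fiber, $f=1$, $f'=-1$ and $v_{\rm in}=-u'_{\rm in}=i\chi r$. Then $M=-r(r+\zeta)$ and $N_{a,b}=r(r+S_{a,b})$, so

$$C=1+\frac1{(r+S_a)(r+S_b)}<C_0=1+\frac1{\sigma^2}. \tag{8}$$

This is the known Raman limit [4].

Now consider Fig. 1. Let $\eta<1$ be the power transmission of the junction between the fibers, including the tap and all excess loss. The outputs are

$$c=Aa_1+\beta a_2+\cdots,\qquad d^\dagger=A'b_1^\dagger+\beta'b_2^\dagger+\cdots,$$

where $a_j,b_j$ are the outputs of fiber $j$, and the dots denote vacuum arriving by passive paths. Assume $h=r_2/r_1\le1$. Identical fibers give $h=\eta$ when the pump has the same junction loss. The combiner and the bypass phases are set so that

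$$\frac A\beta=i\sqrt\eta\,(h-1-2g_2),\qquad \frac{A'}{\beta'}=i\sqrt\eta\,(1-h-2g_2). \tag{9}$$

Only one complex ratio is prescribed in each channel, so passive components can meet these conditions whatever the loss of the bypass.

Going backward through the junction multiplies $u,u'$ by $i\sqrt\eta$ and $v,v'$ by $-i\sqrt\eta$. The bypass then adds $A$ to $u$ and $A'$ to $v'$. Equation (4) gives:

| Position | $(u,v)/\beta$ | $(u',v')/\beta'$ |
|---|---|---|
| Output of fiber 2 | $(1,\,0)$ | $(0,\,1)$ |
| Input of fiber 2 | $(1+g_2,\,g_2)$ | $(-g_2,\,1-g_2)$ |
| Output of fiber 1 | $i\sqrt\eta\,(h-g_2,\,-g_2)$ | $i\sqrt\eta\,(-g_2,\,-h-g_2)$ |
| Input of fiber 1 | $i\sqrt\eta\,(h,\,0)$ | $i\sqrt\eta\,(0,\,-h)$ |

The only surviving components of $\mathbf v$ and $\mathbf u'$ belong to the vacuum ports of the junction. Their squared norms are $(1-\eta)r_2^2|\beta|^2$ and $(1-\eta)r_2^2|\beta'|^2$. Equations (5) and (7) now give the exact moments

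$$\begin{aligned}N_a&=|\beta|^2r_2\left[(1-\eta)r_2+(1+\eta h)S_a\right],\\ N_b&=|\beta'|^2r_2\left[(1-\eta)r_2+(1+\eta h)S_b\right],\\ M&=-\beta\beta'^*r_2\left[(1+\eta)r_2+(1-\eta h)\zeta\right].\end{aligned} \tag{10}$$

To generate polarization entanglement, two identical lines are driven by one laser, and a polarization beam combiner places their outputs on the $H$ and $V$ axes. They take the roles of the two propagation directions in [3]. The relative pump phase is chosen to make the two values of $M$ equal. Quantum state tomography without subtraction of accidentals reconstructs the normalized matrix of the moments $\langle c_l^\dagger d_m^\dagger d_kc_j\rangle$, with $j,k,l,m\in\{H,V\}$. The two lines are independent, so Gaussian factorization gives

$$\rho=\frac{2C\,|\Phi^+\rangle\langle\Phi^+|+\mathbb 1}{2C+4},\qquad 1-F^2=\frac3{2C+4}. \tag{11}$$

Here $|\Phi^+\rangle=(|HH\rangle+|VV\rangle)/\sqrt2$, and $F=\sqrt{\langle\Phi^+|\rho|\Phi^+\rangle}$ is the raw fidelity in the convention of [3]. Both Raman photons and multiple pairs are included.

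## 4. Theoretical results and discussion

**Removal of the Raman limit.** Since $\mathrm{Re}\,\zeta>0$ and $h\le1$, Eq. (10) gives $|M|\ge|\beta\beta'|(1+\eta)r_2^2$. Bounding the geometric mean of the brackets in $N_a$ and $N_b$ by their arithmetic mean yields

$$\boxed{\;\frac1{\sqrt C}\le\frac{1-\eta}{1+\eta}+\frac{\bar S}{r_2}\;} \tag{12}$$

The temperature enters only through the last term, which can be made arbitrarily small. For $r_1=r_2=\Phi/2$ and $\eta\to1$, Eqs. (10) and (11) give

$$C\to\frac{\Phi^2}{4\sigma^2},\qquad 1-F^2\to\frac{6\sigma^2}{\Phi^2+8\sigma^2}. \tag{13}$$

Like $C_0$, this is a low-brightness limit. It exceeds $C_0$ as soon as $\Phi>2\sqrt{1+\sigma^2}$.

The cancellation also works at any fixed brightness. With lossless components, $1-\eta$ is the tap fraction and $|A|^2/(1-\eta)+|\beta|^2=1$. As $r_2\to\infty$, Eq. (9) gives $|\beta|^2r_2^2\to(1-\eta)/4\eta$, and similarly for $\beta'$. Hence

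$$N_a,N_b\to N=\frac{(1-\eta)^2}{4\eta},\qquad |M|^2\to N(N+1).$$

These are the moments of a pure two-mode squeezed vacuum, the output of an ideal Raman-free source. The tap sets $N$ to any desired value.

**A bound for every network.** Any network with total nonlinear phase $\Phi$ obeys

$$\boxed{\;C\le C_{\max}(\Phi)=\frac{\left(\Phi/2+\sqrt{1+\sigma^2}\right)^2+\bar S\Phi/2}{\sigma^2}\;} \tag{14}$$

To prove this, let

$$p=\|\mathbf v\|,\qquad q=\|\mathbf u'\|,\qquad J(s)=\int_0^s|f|,\qquad K(s)=\int_0^s|f'|,$$

and denote their values at $s=\Phi$ by $p_*,q_*,J_*,K_*$. The functions $p$ and $q$ start at zero and are continuous across passive elements. By Eq. (4), $|dp|\le dJ$ and $|dq|\le dK$. Therefore

$$p\le\min(J,\;p_*+J_*-J),\qquad q\le\min(K,\;q_*+K_*-K).$$

Equation (6) gives

$$|M|\le\int_0^\Phi(q\,dJ+p\,dK)+|\zeta|\sqrt{II'}.$$

Since $p_*\le J_*$, there is a point $s_0$ with $J(s_0)=(J_*+p_*)/2$. Use the first entry of each minimum before $s_0$, and the second after it. Both integrands are then exact differentials, and

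$$\begin{aligned}\int_0^\Phi(q\,dJ+p\,dK)&\le J(s_0)K(s_0)+[p_*+J_*-J(s_0)][q_*+K_*-K(s_0)]-p_*q_*\\&=\tfrac12\left(J_*K_*+p_*K_*+q_*J_*-p_*q_*\right).\end{aligned}$$

The Cauchy–Schwarz inequality gives $J_*\le\sqrt{\Phi I}$ and $K_*\le\sqrt{\Phi I'}$, so

$$|M|\le\left(\frac\Phi2+|\zeta|\right)\sqrt{II'}+\frac{\sqrt\Phi}2\left(p_*\sqrt{I'}+q_*\sqrt I\right). \tag{15}$$

The right side is a bilinear form in the vectors $(\sqrt{S_aI},\,p_*)$ and $(\sqrt{S_bI'},\,q_*)$. By Eq. (5), their squared lengths are $N_a$ and $N_b$. The nonzero matrix entries of the form are $(\Phi/2+|\zeta|)/\sigma$, $\sqrt{\Phi/4S_a}$ and $\sqrt{\Phi/4S_b}$. Their squares sum to $C_{\max}$, which proves Eq. (14).

The bound is independent of the number of elements. It therefore covers arbitrary dispersion and distributed loss, which are limits of finely interleaved fibers and passive elements. At $\Phi=0$ it equals $C_0$, so no low-gain interferometer can improve appreciably on the conventional limit. At large $\Phi$ it matches Eq. (13):

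$$\sup_{\text{networks}}C=\frac{\Phi^2}{4\sigma^2}\left[1+O(1/\Phi)\right]. \tag{16}$$

**Necessity of the loss term.** Suppose that every fiber obeying Eq. (1) has a splice of power loss $\lambda<\sigma/|\zeta|$ at each end. Let $Y$ and $Y'$ be the sums of $|v|^2$ and $|u'|^2$ over all fiber ends. The vacuum ports of the splices contribute at least $\lambda Y$ to $p_*^2$ and $\lambda Y'$ to $q_*^2$. With $\bar N=\sqrt{N_aN_b}$, Eqs. (5), (7) and (15) give, respectively,

$$\bar N\ge\lambda\sqrt{YY'}+\sigma\sqrt{II'},\qquad \sqrt{YY'}\ge|M|-|\zeta|\sqrt{II'},\qquad \sqrt{II'}\ge\frac{|M|-\bar N\sqrt{\Phi/S_a}}{\Phi/2+|\zeta|}.$$

Combining them,

$$\frac1{\sqrt C}\ge\frac{\lambda+\kappa}{1+\kappa\sqrt{\Phi/S_a}},\qquad \kappa=\frac{\sigma-\lambda|\zeta|}{\Phi/2+|\zeta|}. \tag{17}$$

As $\lambda\to0$ and $\Phi\to\infty$, this is $(\lambda+2\sigma/\Phi)[1-o(1)]$. The two-stage line with a weak tap has $\eta\to(1-\lambda)^2$, and Eq. (12) gives $(\lambda+2\bar S/\Phi)[1+o(1)]$ for $r_1=r_2$. The two agree to within the factor $\bar S/\sigma=\cosh(\hbar\Omega/2k_BT)$, which is 1.0005 at 400 GHz and 300 K.

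**A bound on the Bell state fidelity.** A general network need not consist of two identical arms. For arbitrary outputs $c_H,c_V,d_H,d_V$, define the $2\times2$ matrices

$$\mathsf M_{jk}=\langle c_jd_k\rangle,\qquad \mathsf A_{jl}=\langle c_l^\dagger c_j\rangle,\qquad \mathsf B_{km}=\langle d_k^\dagger d_m\rangle.$$

Gaussian factorization gives

$$F^2=\frac{|\mathrm{tr}\,\mathsf M|^2+\mathrm{tr}\,\mathsf{AB}}{2\left(\mathrm{tr}\,\mathsf{MM}^\dagger+\mathrm{tr}\,\mathsf A\;\mathrm{tr}\,\mathsf B\right)}\le\frac{(m_1+m_2)^2+t_1^2+t_2^2}{2\left[m_1^2+m_2^2+(t_1+t_2)^2\right]}=\frac{U}{2D}.$$

Here $m_j$ and $t_j$ are the singular values of $\mathsf M$ and $\mathsf A^{1/2}\mathsf B^{1/2}$, and Hölder's inequality $(t_1+t_2)^2\le\mathrm{tr}\,\mathsf A\,\mathrm{tr}\,\mathsf B$ was used. The last equality defines $U$ as the numerator and $D$ as the bracket.

Analyzers are passive, so Eq. (14) holds for every pair of analyzer settings. This means $\mathsf M=\sqrt{C_{\max}}\,\mathsf A^{1/2}\mathsf W\mathsf B^{1/2}$ with $\|\mathsf W\|\le1$. Taking determinants gives $m_1m_2\le C_{\max}t_1t_2$. Since $C_{\max}>1$,

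$$(2C_{\max}+1)D-(C_{\max}+2)U=(C_{\max}-1)\left[(m_1-m_2)^2+(t_1-t_2)^2\right]+6\left(C_{\max}t_1t_2-m_1m_2\right)\ge0.$$

Every network with total nonlinear phase $\Phi_{\rm tot}$ therefore has

$$1-F^2\ge\frac3{2C_{\max}(\Phi_{\rm tot})+4}\sim\frac{6\sigma^2}{\Phi_{\rm tot}^2}. \tag{18}$$

The proposed source has $\Phi_{\rm tot}=2\Phi$. Its inverse square law is thus optimal among all networks, with a constant within a factor of four. Among sources with two identical independent arms, Eq. (16) shows that the constant is optimal too.

**Tolerance to setting errors.** Let $A$ and $A'$ differ from Eq. (9) by $2\sqrt\eta\,r_2\beta\delta_a$ and $2\sqrt\eta\,r_2\beta'\delta_b$, with complex $|\delta_a|,|\delta_b|\le\delta$. To first order, $\delta$ is the relative error of the combiner amplitude or pump power, or the bypass phase error in radians.

In the first fiber, $f=\sqrt\eta\,r_2\beta\,(i/r_1+2\delta_a)$ and $v_{\rm in}=2\sqrt\eta\,r_2\beta g_1\delta_a$. The expressions for $f'$ and $u'_{\rm in}$ follow by replacing $\beta,\delta_a$ with $\beta',-\delta_b$. The other terms of Eqs. (5) and (7) are unchanged. The triangle inequality and $\eta/(1+\eta)\le1/2$ then give

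$$\frac1{\sqrt C}\le\frac{\dfrac{1-\eta}{1+\eta}+\dfrac{\bar S}{r_2}+2r_1^2\delta^2+2\bar S\delta(1+r_1\delta)}{1-2r_1^2\delta^2-2|\zeta|\delta(1+r_1\delta)}, \tag{19}$$

provided that the denominator is positive.

**An example.** Take the 400 GHz detuning of [3], and assume a typical Raman time $T_R=3$ fs, so that $\varepsilon\approx\Omega T_R\approx0.0075$. Then $\bar S\approx0.2345$ and $\sigma\approx0.234$ at 300 K, while $\sigma\approx0.060$ at 77 K. A nonlinear phase of 10 corresponds to 100 m of fiber with $|\gamma_\Omega|=2\ \mathrm{W^{-1}km^{-1}}$ at a peak power of 50 W. The table evaluates Eqs. (8), (11), (12) and (19), with $r_2=10$ and $r_1=r_2/\eta$.

| Source | Temperature | $C$ | Raw fidelity $F$ |
|---|---|---|---|
| Conventional limit | 300 K | 19.2 | 0.964 |
| Conventional limit | 77 K | 279 | 0.9973 |
| Two-stage, 0.5 dB junction | 300 K | >150 | >0.9950 |
| Two-stage, 0.2 dB junction, $\delta=0.005$ | 300 K | >320 | >0.9976 |
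| Two-stage, 0.2 dB junction | 300 K | >460 | >0.9983 |
| Two-stage, $\eta\to1$ | 300 K | >1800 | >0.9995 |

The junction loss includes the tap. A 2% tap takes 0.09 dB and gives about $10^{-4}$ pairs per temporal mode in each polarization, before collection losses. Cooling and cancellation can also be combined, since cooling reduces $\bar S$ in Eq. (12).

These entries are predictions of the model and should not be read as measured fidelities. The construction assumes a lumped junction, an unpumped bypass, and negligible loss and dispersion within the two fibers. A pulsed pump must be flat-topped, with its edges gated out. The scheme keeps the polarization maintaining property of [3] but gives up its passive phase stability, so the bypass phases and the relative phase of the two lines must be locked. The bounds concern co-polarized SFWM with one pump frequency and no recirculation. They do not restrict other pump configurations or other nonlinear media.

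## 5. Conclusions

In conclusion, the Raman limit on the raw fidelity of fiber entangled photon pair sources can be removed using only silica fibers and passive components. Within the standard linearized model, the output of a lossless two-stage line tends to that of an ideal Raman-free source at any temperature and brightness. At finite nonlinear phase, the best ratio of true to accidental coincidences over all networks is asymptotically $\Phi^2/4\sigma^2$, and the two-stage line approaches it. The main practical requirements are a junction loss of a few tenths of a decibel and control of gain and phase below the one percent level. An experimental test remains to be done.
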